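\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\Xb}{\overline{X}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of existence and homogenization\\ for nonlinear elliptic systems in nonreflexive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the existence and homogenization theorems of Bul\'\i\v cek, Gwiazda, Kalousek and \'Swierczewska-Gwiazda. They concern monotone elliptic systems governed by an anisotropic, possibly discontinuous $\mathcal N$-function such that either it or its conjugate satisfies the $\Delta_2$-condition. The two cases are treated together, without a dual problem and without homogenized $\mathcal N$-functions. The homogenization theorem was stated under any one of three additional hypotheses: a scalar unknown, a Sobolev embedding, or a star-shaped domain. We prove it under the first two and show that under the third it is false.
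\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, let $N\ge1$ and put $Y=(0,1)^d$. This paper concerns the solvability, and the limit as $\eps\to0$, of the system
\begin{equation}\label{eps}
\Div A\Bigl(\frac x\eps,\nabla u^\eps\Bigr)=\Div F\quad\text{in }\Omega,\qquad u^\eps=0\quad\text{on }\partial\Omega,
\end{equation}
for $u^\eps:\Omega\to\R^N$. The hypotheses on $A:\R^d\times\R^{d\times N}\to\R^{d\times N}$ are those of Bul\'\i\v cek, Gwiazda, Kalousek and \'Swierczewska-Gwiazda \cite{BGKS}:
\begin{enumerate}[label=(A\arabic*),itemsep=0pt]
\item $A(y,\xi)$ is measurable in $y$ and continuous in $\xi$;
\item $A$ is $Y$-periodic in $y$;
\item $A(y,\xi)\cdot\xi\ge c\,\bigl(M(y,\xi)+M^*(y,A(y,\xi))\bigr)$ for an $\mathcal N$-function $M$ and some $c\in(0,1]$;
\item $(A(y,\xi)-A(y,\eta))\cdot(\xi-\eta)>0$ whenever $\xi\ne\eta$.
\end{enumerate}
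The definitions of $\mathcal N$-functions and of the spaces $L^M$ and $E^M$ are recalled in Appendix~\ref{app}. No continuity in $y$ is required. Instead, we work in one of two cases:
\begin{enumerate}[label=(C\arabic*),itemsep=0pt]
\item $M$ satisfies the $\Delta_2$-condition;
\item $M^*$ satisfies the $\Delta_2$-condition.
\end{enumerate}
Smooth functions need not be dense in the energy space, so each case has its own notion of weak solution. We use the notions of \cite{BGKS}; see Subsection~\ref{spaces}.

The use of Galerkin approximations and weak$^*$ compactness in nonreflexive Orlicz spaces is classical, see Gossez \cite{Go}. For inhomogeneous anisotropic $M$, a direct Galerkin proof is given in \cite{CKL} under the assumption that smooth functions are modularly dense. In \cite{BGKS}, case (C2) is handled by a Galerkin scheme, and case (C1) by inverting $A$ and solving a dual problem. Our first result is the existence theorem \cite[Theorem~1.1]{BGKS}.

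\begin{Theorem}\label{T1}
Assume {\rm(A1)}, {\rm(A3)}, {\rm(A4)}, one of {\rm(C1)}, {\rm(C2)}, and
\begin{equation}\label{int}
\int_\Omega M(x,\xi)+M^*(x,\xi)\dx<\infty\qquad\text{for every }\xi\in\R^{d\times N}.
\end{equation}
Then for every $F\in E^{M^*}(\Omega)$, and so for every bounded $F$, the problem
\begin{equation}\label{dir}
\Div A(x,\nabla u)=\Div F\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega
\end{equation}
has exactly one weak solution.
\end{Theorem}

The statement in \cite{BGKS} lists only the half of \eqref{int} that concerns the $\Delta_2$-function. The proof there uses both halves, and the statement fails without this correction (Remark~\ref{need}).

For homogenization we assume in addition that
\begin{enumerate}[label=(M\arabic*),itemsep=0pt]
\item $M$ is $Y$-periodic in $y$;
\item $m_1(|\xi|)\le M(y,\xi)\le m_2(|\xi|)$ for two $\mathcal N$-functions $m_1,m_2$ on $[0,\infty)$.
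\end{enumerate}
Then $m_2^*(|\xi|)\le M^*(y,\xi)\le m_1^*(|\xi|)$, so \eqref{int} is automatic. The cell problem and the homogenized operator are
\begin{equation}\label{cell}
\Div A(y,\xi+\nabla w_\xi)=0,\quad w_\xi\text{ $Y$-periodic},\qquad
\hat A(\xi):=\int_YA(y,\xi+\nabla w_\xi)\dy,
\end{equation}
and the limit problem is
\begin{equation}\label{hom}
\Div\hat A(\nabla u)=\Div F\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
Zhikov and Pastukhova \cite{ZP} justified this limit, for both kinds of solution, for scalar equations with a measurable variable exponent. Systems with a log-H\"older type condition on $M$ are treated in \cite{BGKS0}; see also the monograph \cite{book}. For convex functionals, Ruf and Sch\"affner \cite{RS} prove homogenization under a structural condition or under $p$-coercivity with $p>d-1$. Our second result is the homogenization theorem \cite[Theorem~1.2]{BGKS}.

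\begin{Theorem}\label{T2}
Assume {\rm(A1)--(A4)}, {\rm(M1)}, {\rm(M2)}, one of {\rm(C1)}, {\rm(C2)}, and $F\in L^\infty(\Omega)$. Suppose that $N=1$ or that
\begin{equation}\label{emb}
W^1L^{m_1}(Y)\hookrightarrow L^{m_2}(Y).
\end{equation}
Then \eqref{hom} has exactly one weak solution $u$, and the weak solutions of \eqref{eps} satisfy $u^\eps\wto u$ in $W^{1,1}_0(\Omega;\R^N)$ as $\eps\to0$.
\end{Theorem}

In \cite{BGKS}, \eqref{emb} is accompanied by an embedding on $\Omega$, which follows from it. The statement there also allows a third alternative, that $\Omega$ be star-shaped, although the proof of the key Lemma~4.4 there covers only the other two. We do not prove this alternative, because it is false.

\begin{Theorem}\label{T3}
Let $\Omega=(0,1)^3$ and $N=2$. In each of the cases {\rm(C1)}, {\rm(C2)} there are $A$ and $M$ satisfying {\rm(A1)--(A4)}, {\rm(M1)}, {\rm(M2)}, a bounded $F$, and a solution $u\in C_c^\infty(\Omega;\R^2)$ of \eqref{hom}, such that $u^\eps$ does not converge weakly to $u$ in $W^{1,1}_0$ along any sequence $\eps\to0$.
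\end{Theorem}

We keep the outline of \cite{BGKS0,BGKS}: take two-scale limits, determine their constraints on the cell (truncating if $N=1$), prove an energy identity, and use monotonicity. Three changes shorten the argument.
\begin{itemize}[itemsep=2pt]
\item In case (C1) the energy space is separable, so the Galerkin basis can be taken from it. No dual problem is needed, and one lemma solves the Dirichlet and cell problems in both cases.
\item In \cite{BGKS} the energy identity rests on two pairs of homogenized $\mathcal N$-functions, duality formulas for them, and modular density in the resulting spaces. We replace all of this by the inequality $|\bar s(x)\cdot\nabla u(x')|\le a(x)+b(x')$, with $a,b\in L^1$, between the limit flux and the limit gradient at \emph{different} points. It is Young's inequality on the cell, and it survives mollification in $x'$.
\item The three Minty arguments of \cite{BGKS} are replaced by one lemma in $L^1$, based on the use of strict monotonicity by Leray and Lions \cite{LL}.
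\end{itemize}

Section~\ref{S2} fixes the notions of solution and collects the tools. Theorems~\ref{T1} and~\ref{T2} are proved in Sections~\ref{S3} and~\ref{S4}, using only textbook results. Section~\ref{S5} contains the counterexamples and is not needed for those proofs.

\section{Preliminaries}\label{S2}

We write $(\nabla v)_{ij}=\partial_iv_j$ and $\av g=\int_Yg\dy$, and $f\perp g$ means $\int f\cdot g=0$. Target spaces and the spatial argument of $A$ and $M$ are often suppressed.

\subsection{Function spaces and weak solutions}\label{spaces}

For $\Sigma=\Omega$ or $Y$, let $W(\Sigma)$ be $W^{1,1}_0(\Omega;\R^N)$ or the space of $Y$-periodic functions in $W^{1,1}_{\rm loc}(\R^d;\R^N)$, respectively. Define
\begin{align*}
&X(\Sigma)=\{v\in W(\Sigma):\nabla v\in L^M(\Sigma)\}&&\text{in case (C1)},\\
&X(\Omega)=C_c^\infty(\Omega),\quad X(Y)=C^\infty_{\rm per}(Y)&&\text{in case (C2)}.
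\end{align*}
If both conditions hold, either choice may be fixed. Let $\Xb(\Sigma)$ consist of all $v\in W(\Sigma)$ such that $\nabla v_n\wsto\nabla v$ in $L^M$ for some sequence $v_n\in X(\Sigma)$. In the notation of \cite{BGKS}, $\Xb(\Omega)$ is $V_0^M$ in case (C1) and $W^1_0L^M$ in case (C2). In both cases
\begin{equation}\label{O}
\nabla X\subset E^M,\qquad\text{and every $\tau\in L^{M^*}$ with $\tau\perp\nabla X$ satisfies $\tau\perp\nabla\Xb$.}
\end{equation}
Indeed, in case (C1) we have $L^M=E^M$ and $\Xb=X$. In case (C2) we have $\nabla X\subset L^\infty$ and $\tau\in L^{M^*}=E^{M^*}$.

A \emph{weak solution} of \eqref{dir} is a function $u\in\Xb(\Omega)$ with $A(\nabla u)\in L^{M^*}$ and $A(\nabla u)-F\perp\nabla\Xb(\Omega)$. (The condition $A(\nabla u)\in L^{M^*}$ is no restriction: test with $u$ and use (A3).) Weak solutions of \eqref{eps} are defined in the same way with $M^\eps(x,\xi)=M(x/\eps,\xi)$, and those of \eqref{cell} with $\Xb(Y)$. A weak solution of \eqref{hom} is a distributional solution $u\in W(\Omega)$ with $\hat A(\nabla u)\cdot\nabla u\in L^1(\Omega)$. This is the class used in \cite{BGKS}; see Remark~\ref{class}.

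\subsection{Identification of weak limits}

\begin{Lemma}\label{mono}
Let $A$ satisfy {\rm(A1)}, {\rm(A3)}, {\rm(A4)} on a set $\Sigma$ of finite measure. Suppose that $e_n\wto e$ and $A(e_n)\wto s$ in $L^1(\Sigma)$, that $s\cdot e\in L^1(\Sigma)$, and that
\[
\limsup_{n\to\infty}\int_\Sigma A(e_n)\cdot e_n\le\int_\Sigma s\cdot e .
\]
Then $s=A(e)$.
\end{Lemma}

\begin{proof}
Put $D_n=(A(e_n)-A(e))\cdot(e_n-e)\ge0$ and $\Sigma_k=\{|e|+|A(e)|\le k\}$. Since $A(e_n)\cdot e_n\ge0$,
\[
\limsup_{n\to\infty}\int_{\Sigma_k}D_n\le\int_\Sigma s\cdot e-\int_{\Sigma_k}s\cdot e .
\]
The left side is nondecreasing in $k$ and the right side tends to $0$, so $D_n\to0$ in measure. Where $|e_n-e|\ge r>0$, monotonicity along the segment from $e$ to $e_n$ gives
\begin{equation}\label{seg}
D_n\ge\min_{|\eta|=r}\,(A(e+\eta)-A(e))\cdot\eta>0 .
\end{equation}
The minimum does not depend on $n$. Hence $e_n\to e$, and therefore $A(e_n)\to A(e)$, in measure. This identifies the weak limit.
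\end{proof}

\subsection{Tools for homogenization}

The hypotheses of Theorem~\ref{T2} are in force in this subsection.

\paragraph{Unfolding \cite{CDG}.} For $g\in L^1(\Omega)$, extended by zero, put $U_\eps g(x,y)=g(\eps\lfloor x/\eps\rfloor+\eps y)$ on $\R^d\times Y$. This operation respects products and turns a periodic factor $h(x/\eps)$ into $h(y)$. Summing over cells gives
\begin{equation}\label{unf}
\int_{\R^d\times Y}U_\eps g=\int_\Omega g .
\end{equation}
If $\varphi\in C_c(\Omega)$, then $U_\eps\varphi\to\varphi$ uniformly, and $U_\eps\varphi$ vanishes outside $\Omega\times Y$ for small $\eps$. Together with \eqref{unf}, this has two consequences. If $g^\eps\to g$ in $L^1(\Omega)$, then $U_\eps g^\eps\to g$ in $L^1(\Omega\times Y)$. If $U_\eps g^\eps\wto G$ in $L^1(\Omega\times Y)$, then $g^\eps\to\av G$ in distributions.

\paragraph{Truncation.} If $N=1$, put $T_k(r)=k\tanh(r/k)$ and $t_k=T_k'$. If $N>1$, put $T_k(r)=r$ and $t_k=1$. In both situations $0<t_k\le1$, and $t_k\to1$ as $k\to\infty$. For $v\in W(\Sigma)$ with $\nabla v\in L^{m_1}$ we have
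\begin{equation}\label{T}
\begin{gathered}
\nabla T_k(v)=t_k(v)\nabla v,\qquad T_k(v)\in L^{m_2}(\Sigma),\\
\|T_1(v)\|_{L^{m_2}}\le C(1+\|\nabla v\|_{L^{m_1}})\quad\text{if }\Sigma=\Omega .
\end{gathered}
\end{equation}
For $N=1$ this holds because $T_k$ is bounded. For $N>1$ it follows from \eqref{emb} and the Poincar\'e inequality; if $\Sigma=\Omega$, first extend $v$ by zero to a cube and rescale. The alternative ``$N=1$ or \eqref{emb}'' is used only through \eqref{T}.

\begin{Lemma}\label{parts}
Let $\tau\in L^{m_2^*}(\Omega)$ satisfy $\Div\tau=0$ in distributions, and let $v\in W(\Omega)$ with $\nabla v\in L^{m_1}$. Suppose that for some nonnegative $a,b\in L^1(\Omega)$
\begin{equation}\label{two}
|\tau(x)\cdot\nabla v(x')|\le a(x)+b(x')\qquad\text{for all $x,x'$ outside a null set.}
\end{equation}
Then $\int_\Omega\tau\cdot\nabla v=0$.
\end{Lemma}

\begin{proof}
Taking $x'=x$ shows that $\tau\cdot\nabla v\in L^1$. By \eqref{T}, $T_k(v)$ also satisfies \eqref{two}, and by dominated convergence it suffices to treat $T_k(v)$. So assume $v\in L^{m_2}$. Young's inequality for $m_2$ then bounds $|\tau(x)||v(x')|$ as in \eqref{two}. Hence \eqref{two} holds, with new $a$ and $b$, for $\theta v$ whenever $\theta\in C_c^\infty(\R^d)$.

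Extend $v$ and $b$ by zero. Since $\Omega$ is Lipschitz, a partition of unity reduces the proof to the case that $\supp v+\delta B\subset\Omega$ for some closed ball $B$ and all small $\delta>0$. Let $\omega_\delta\ge0$ be a mollifier supported in $\delta B$. Then $\omega_\delta*v\in C_c^\infty(\Omega)$, so
\[
\int_\Omega\tau\cdot(\omega_\delta*\nabla v)=0,\qquad\text{while}\qquad|\tau\cdot(\omega_\delta*\nabla v)|\le a+\omega_\delta*b .
\]
As $\delta\to0$, the integrand tends to $\tau\cdot\nabla v$ in measure and the majorant converges in $L^1$. Vitali's theorem finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S3}

The next lemma covers both the Dirichlet problem and the cell problem.

\begin{Lemma}\label{gal}
Let the hypotheses of Theorem~\ref{T1} hold on $\Sigma=\Omega$ or $Y$, and let $\xi\in\R^{d\times N}$. There is $e\in\xi+\nabla\Xb(\Sigma)$ with $A(e)\in L^{M^*}$ and $A(e)-F\perp\nabla\Xb(\Sigma)$.
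\end{Lemma}

\begin{proof}
Combine (A3) with Young's inequality in the form $|\alpha\cdot\beta|\le\frac c2M^*(\alpha)+M(\frac2c\beta)$, and with the same inequality for $M$ and $M^*$ interchanged. For any field $e$ this gives, pointwise,
\begin{gather}
M^*(A(e))\le\tfrac2cM(\tfrac2ce),\label{growth}\\
(A(e)-F)\cdot(e-\xi)\ge\tfrac c2\bigl(M(e)+M^*(A(e))\bigr)-M(\tfrac2c\xi)-M^*(\tfrac2cF)+F\cdot\xi.\label{coer}
\end{gather}
The last three terms of \eqref{coer} are integrable.

As a subspace of $E^M$, the space $\nabla X$ is separable. Choose finite-dimensional subspaces $G_1\subset G_2\subset\cdots$ with dense union in $\nabla X$, and define $\Phi:G_n\to G_n^*$ by $\Phi(g)h=\int(A(\xi+g)-F)\cdot h$. A bounded subset of $G_n$ lies in the convex hull of finitely many elements of $E^M$, so on it $M(\frac2c(\xi+g))$ has an integrable majorant. By \eqref{growth}, Young's inequality and dominated convergence, $\Phi$ is continuous. By \eqref{coer}, $\Phi(g)g>0$ when $\|g\|_{L^M}$ is large. Brouwer's theorem \cite[Section~9.1]{Ev} therefore gives a zero $g_n$ of $\Phi$. Put $e_n=\xi+g_n$.

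By \eqref{coer}, $\int M(e_n)+M^*(A(e_n))$ is bounded. Along a subsequence, $e_n\wsto e$ in $L^M$ and $A(e_n)\wsto s$ in $L^{M^*}$. Since $\nabla W(\Sigma)$ is closed in $L^1$, we have $e-\xi\in\nabla\Xb$. The field $s-F$ is orthogonal to every $G_n$, hence to $\nabla X$, hence by \eqref{O} to $\nabla\Xb$. Therefore
\[
\int A(e_n)\cdot e_n=\int A(e_n)\cdot\xi+F\cdot(e_n-\xi)\longrightarrow\int s\cdot\xi+F\cdot(e-\xi)=\int s\cdot e ,
\]
and $s=A(e)$ by Lemma~\ref{mono}.
\end{proof}

Taking $\Sigma=\Omega$ and $\xi=0$ gives a weak solution of \eqref{dir}. Two weak solutions satisfy $A(\nabla u_1)-A(\nabla u_2)\perp\nabla u_1-\nabla u_2$, so they coincide by (A4). This proves Theorem~\ref{T1}.\qed

\begin{Remark}\label{need}
Let $N=1$, $\Omega=(-1,1)^2$, $M=\frac12x_1^2|\xi|^2$, $A=x_1^2\xi$ and $F=(\operatorname{sign}x_1,0)$. Then (A1), (A3), (A4), (C1) hold, and $M(\cdot,\xi)$ and $F$ are bounded. For $v=(1-|x_1|/\delta)_+(1-|x_2|)$ we have $\int F\cdot\nabla v=-2$ and $\int M(\nabla v)=O(\delta)$. Hence no weak solution exists, and the condition on $M^*$ in \eqref{int} cannot be omitted.
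\end{Remark}

\section{Proof of Theorem~\ref{T2}}\label{S4}

We begin with the cell problem. Define the solenoidal and the potential fields by
\[
S=\{s\in L^{M^*}(Y):s\perp\nabla X(Y)\},\qquad P=\{g\in L^M(Y):g\perp S\}.
\]
By \eqref{O}, $\nabla\Xb(Y)\subset P$. Constants belong to $S$, so
\begin{equation}\label{hill}
\av e=\xi\quad\text{and}\quad\av{s\cdot e}=\av s\cdot\xi\qquad\text{for all }s\in S,\ e\in\xi+P .
\end{equation}
The following lemma does not use the alternative ``$N=1$ or \eqref{emb}''.

\begin{Lemma}\label{celllem}
For each $\xi$ there is exactly one $e_\xi\in\xi+P$ with $s_\xi:=A(e_\xi)\in S$. It equals $\xi+\nabla w_\xi$, where $w_\xi$ is a weak solution of \eqref{cell}. The map $\hat A(\xi)=\av{s_\xi}$ is strictly monotone and continuous, and
\begin{equation}\label{Ahat}
c\bigl(m_1(|\xi|)+m_2^*(|\hat A(\xi)|)\bigr)\le\hat A(\xi)\cdot\xi,\qquad
c\,|\hat A(\xi)\cdot\eta|\le\hat A(\xi)\cdot\xi+\hat A(\eta)\cdot\eta .
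\end{equation}
\end{Lemma}

\begin{proof}
Existence is Lemma~\ref{gal} with $F=0$. Uniqueness follows from $S\perp P$ and (A4). By \eqref{hill}, $\hat A(\xi)\cdot\eta=\av{s_\xi\cdot e_\eta}$, and in particular $\hat A(\xi)\cdot\xi\ge c\av{M(e_\xi)+M^*(s_\xi)}$. Jensen's and Young's inequalities now give \eqref{Ahat}. Moreover,
\[
(\hat A(\eta)-\hat A(\xi))\cdot(\eta-\xi)=\av{(s_\eta-s_\xi)\cdot(e_\eta-e_\xi)},
\]
which is positive for $\eta\ne\xi$. By \eqref{Ahat}, $\hat A$ is locally bounded, so this expression tends to $0$ as $\eta\to\xi$. Then $s_\eta\to s_\xi$ in measure by \eqref{seg}, and in $L^1$ because $\av{M^*(s_\eta)}$ stays bounded.
\end{proof}

We now pass to the limit along an arbitrary sequence $\eps\to0$. Below, $X(\Omega)$ and $\Xb(\Omega)$ refer to $M^\eps$, and $\varphi\in C_c^\infty(\Omega)$ is an arbitrary scalar function.

\medskip\noindent\textbf{Step 1: Compactness.}
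Put $\sigma^\eps=A(x/\eps,\nabla u^\eps)$, $e^\eps=U_\eps\nabla u^\eps$ and $s^\eps=U_\eps\sigma^\eps$. Since (A3) forces $A(y,0)=0$, we have $s^\eps=A(y,e^\eps)$. Test \eqref{eps} with $u^\eps$. By \eqref{coer} with $\xi=0$, and by (M2),
\[
\int_{\Omega\times Y}M(y,e^\eps)+M^*(y,s^\eps)\le\int_\Omega M^\eps(\nabla u^\eps)+(M^\eps)^*(\sigma^\eps)\le C .
\]
Along a subsequence, therefore, $u^\eps\to u$ weakly in $W^{1,1}_0(\Omega)$ and strongly in $L^1(\Omega)$, and
\[
e^\eps\wsto e\ \text{ in }L^M(\Omega\times Y),\qquad s^\eps\wsto s\ \text{ in }L^{M^*}(\Omega\times Y),
\]
with $M(y,e)$ and $M^*(y,s)$ integrable. We have $\av e=\nabla u$, and $\bar s:=\av s$ satisfies $\Div(\bar s-F)=0$ in distributions.

\medskip\noindent\textbf{Step 2: $s(x,\cdot)\in S$ for a.e.\ $x$.}
Let $w\in X(Y)$ and $w_k=T_k(w)$. By \eqref{T} and (M2), the function $v^\eps=\eps\varphi\,w_k(\cdot/\eps)$ belongs to $X(\Omega)$, and
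\[
U_\eps\nabla v^\eps=(U_\eps\varphi)\nabla w_k(y)+\eps\,(U_\eps\nabla\varphi)\otimes w_k(y)\longrightarrow\varphi(x)\nabla w_k(y)\in E^M
\]
in the norm of $L^M(\Omega\times Y)$. Testing \eqref{eps} with $v^\eps$ and unfolding, we get in the limit $\int_{\Omega\times Y}\varphi\,(s-F)\cdot\nabla w_k=0$. The term with $F$ vanishes because $\av{\nabla w_k}=0$. Letting $k\to\infty$ gives $\av{s(x,\cdot)\cdot\nabla w}=0$ for a.e.\ $x$. The claim follows since $\nabla X(Y)$ is separable.

\medskip\noindent\textbf{Step 3: $e(x,\cdot)\in\nabla u(x)+P$ for a.e.\ $x$.}
Let $V\in S\cap E^{M^*}(Y)$. For $v\in X(\Omega)$, the periodization $\tilde v(y)=\eps^{d-1}\sum_{j\in\mathbf Z^d}v(\eps(j+y))$ belongs to $X(Y)$, so
\begin{equation}\label{per}
\int_\Omega V(x/\eps)\cdot\nabla v\dx=\av{V\cdot\nabla\tilde v}=0 .
\end{equation}
By \eqref{O}, the left side also vanishes for $v\in\Xb(\Omega)$.

The map $v\mapsto\varphi T_1(v)$ preserves $X(\Omega)$ and is continuous in $L^1$. By \eqref{T} and (M2), it satisfies $\|\nabla(\varphi T_1(v))\|_{L^{M^\eps}}\le C(1+\|\nabla v\|_{L^{M^\eps}})$ with $C$ independent of $\eps$. Hence it preserves $\Xb(\Omega)$, and $v^\eps=\varphi T_1(u^\eps)$ is admissible in \eqref{per}. The fields
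\[
U_\eps\nabla v^\eps=U_\eps\bigl(\varphi\,t_1(u^\eps)\bigr)\,e^\eps+U_\eps\bigl(\nabla\varphi\otimes T_1(u^\eps)\bigr)
\]
are bounded in $L^M(\Omega\times Y)$. The coefficient of $e^\eps$ is bounded and converges in measure, and the last term converges in $L^1$. So these fields converge weakly$^*$ to
\[
\varphi\,t_1(u)\,e+\nabla\varphi\otimes T_1(u)=\varphi\,t_1(u)(e-\nabla u)+\nabla(\varphi T_1(u)).
\]
The last term is independent of $y$ and has integral zero. Unfolding \eqref{per} thus gives $\int_\Omega\varphi\,t_1(u)\av{V\cdot(e-\nabla u)}\dx=0$. As $t_1>0$, the field $g_x=e(x,\cdot)-\nabla u(x)\in L^M(Y)$ is orthogonal to $V$ for a.e.\ $x$.

In case (C2), $S\subset E^{M^*}$ is separable, so $g_x\in P$ for a.e.\ $x$. In case (C1), let $V$ run through the constants and the divergence-free Fourier modes. This shows that the Fourier coefficients of $g_x$ have the form $j\otimes a_j$, $j\in\mathbf Z^d$. Its Fej\'er means are then periodic gradients, and they converge in $L^1$. Hence $g_x\in\nabla X(Y)\subset P$.

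\medskip\noindent\textbf{Step 4: Identification of the limit.}
By Steps 2 and 3, \eqref{hill} and Young's inequality, for all $x,x'$ outside a null set
\[
|\bar s(x)\cdot\nabla u(x')|=|\av{s(x,\cdot)\cdot e(x',\cdot)}|\le\av{M^*(s(x,\cdot))}+\av{M(e(x',\cdot))}.
\]
Jensen's inequality gives $\bar s\in L^{m_2^*}$ and $\nabla u\in L^{m_1}$. Since $F$ is bounded, Lemma~\ref{parts} applies to $\tau=\bar s-F$ and $v=u$. Consequently
\[
\int_{\Omega\times Y}s^\eps\cdot e^\eps\le\int_\Omega\sigma^\eps\cdot\nabla u^\eps=\int_\Omega F\cdot\nabla u^\eps\longrightarrow\int_\Omega F\cdot\nabla u=\int_\Omega\bar s\cdot\nabla u=\int_{\Omega\times Y}s\cdot e .
\]
Lemma~\ref{mono} yields $s=A(y,e)$. By Lemma~\ref{celllem}, $e(x,\cdot)=e_{\nabla u(x)}$ and $\bar s=\hat A(\nabla u)$. Thus $u$ is a weak solution of \eqref{hom}.

\medskip\noindent\textbf{Step 5: Uniqueness.}
Let $u_1,u_2$ be weak solutions of \eqref{hom}. By \eqref{Ahat}, Lemma~\ref{parts} applies to $\tau=\hat A(\nabla u_i)-F$ and $v=u_j$ for $i,j\in\{1,2\}$. Hence $\hat A(\nabla u_1)-\hat A(\nabla u_2)\perp\nabla u_1-\nabla u_2$, and $u_1=u_2$ by strict monotonicity. The limit in Step 1 is therefore the same for all subsequences, and the whole family $u^\eps$ converges.\qed

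\begin{Remark}\label{class}
In \cite{BGKS} the limit problem is posed by means of the $\mathcal N$-function $f(\xi)=\inf_{e\in\xi+P}\av{M(e)}$, called $h^{**}$ there in case (C1). By \eqref{hill} and Young's inequality, $f^*(\av s)\le\av{M^*(s)}$ for $s\in S$. Hence $c\,(f(\xi)+f^*(\hat A(\xi)))\le\hat A(\xi)\cdot\xi$. Our condition $\hat A(\nabla u)\cdot\nabla u\in L^1$ is therefore equivalent to the conditions $\nabla u\in L^f$ and $\hat A(\nabla u)\in L^{f^*}$ of \cite{BGKS}. By Lemma~\ref{parts}, every $v\in W(\Omega)$ with $\nabla v\in L^f$ is an admissible test function.
\end{Remark}

\section{Proof of Theorem~\ref{T3}}\label{S5}

The examples are built from radial maps like those in Ball's theory of cavitation \cite{Ba} and from Zhikov's checkerboard \cite{Zh}. We take the conjugate exponents $p=5/4$ and $q=5$. They lie outside the range $q\le(d-1)p/(d-1-p)$ in which \cite{KRS} constructs good cut-off functions for systems.

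Write $y'=(y_1,y_2)$. We define functions for $y'$ in the square $Q=(-\frac12,\frac12)^2$ and extend them periodically, independently of $y_3$. Put $\rho=2\max(|y_1|,|y_2|)$. Then $\rho=1$ on $\partial Q$, and $\rho^{-3/2}\in L^p(Q)$ because $3p/2<2$. Fix a smooth $\eta:[0,\infty)\to[0,1]$ with $\eta=0$ on $[0,\frac12]$ and $\eta=1$ on $[1,\infty)$. A subscript $\eps$ on a periodic function means evaluation at $x/\eps$.

\medskip\noindent\textbf{Step 1: Reduction to an inequality.}
In both examples
\[
M(y,\xi)=|\xi|^p+|L(y)\xi|^q,\qquad A=\nabla_\xi M,
\]
where $L(y)$ is a bounded, measurable, periodic family of linear maps. Then (A1)--(A4), (M1) and (M2) hold, with $A\cdot\xi=M+M^*(A)\le qM$. Since $2^pM(\xi)\le M(2\xi)\le2^qM(\xi)$, both (C1) and (C2) hold.

Given a scalar $\Psi\in C_c^\infty(\Omega)$, put $\psi=\partial_3\Psi$, $u=(\psi,0)$ and $F=\hat A(\nabla u)$. By Lemma~\ref{celllem}, $F$ is bounded, and $u$ solves \eqref{hom}. Suppose that $u^\eps\wto u$ along some sequence $\eps\to0$. Then
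\begin{equation}\label{en}
\int_\Omega M^\eps(\nabla u^\eps)+(M^\eps)^*(\sigma^\eps)=\int_\Omega F\cdot\nabla u^\eps\longrightarrow\mathcal E:=\int_\Omega\hat A(\nabla u)\cdot\nabla u .
\end{equation}
We shall deduce that, with $C$ independent of $\Psi$,
\begin{equation}\label{false}
\frac1C\int_\Omega|\partial_1\psi|^q\le\mathcal E\le C\mathcal R,\qquad\mathcal R:=\int_\Omega|\nabla\psi|^p+|\partial_2\psi|^q+|\partial_3\psi|^q .
\end{equation}
This proves the theorem. Indeed, for $\Psi=\sin(kx_1)\Psi_0$ with a fixed $\Psi_0\ne0$, the left side is of order $k^q$ while $\mathcal R=O(k^p)$, so \eqref{false} fails for large $k$.

\medskip\noindent\textbf{Step 2: Case (C1).}
On $Q$ let $z_+=\rho^{-1/2}y'$ and $z_-=\rho^{-3/2}y'$. Both belong to $W^{1,p}(Q;\R^2)$ and equal $y'$ on $\partial Q$. The matrix $\Pi=\rho^{-1}\nabla\rho\otimes y'$ is a projection of trace $1$, and
\[
\nabla z_+=\rho^{-1/2}(I-\tfrac12\Pi),\quad\nabla z_-=\rho^{-3/2}(I-\tfrac32\Pi),\quad V:=\cof\nabla z_+=\tfrac12\rho^{-1/2}(I+\Pi^T).
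\]
The periodic field $V$ is divergence free and has mean $I$. With $R=\operatorname{diag}(1,-1)$,
\[
V\cdot\nabla z_-=\tfrac12\rho^{-2}\tr(I-2\Pi)=0,\qquad V\cdot\nabla(Rz_+)=\det\nabla z_+\,\tr R=0 .
\]
So $z=\frac12(z_-+Rz_+)$ satisfies $V\cdot\nabla z=0$, and $w=z-(y_1,0)$ vanishes on $\partial Q$. Add a zero third row to $V$ and choose
\[
L(y)\xi=\bigl(\rho^{1/2}V\cdot\xi,\ \xi_{31},\ \xi_{32}\bigr).
\]
Then $L\nabla z=0$, so $w\in X(Y)$. By convexity and $s_\xi\perp P$, the field $e_\xi$ minimizes $\av{M(e)}$ over $\xi+P$. For $\xi=\nabla u(x)$, whose second column is zero, we obtain
\[
\hat A(\xi)\cdot\xi\le q\av{M(e_\xi)}\le q\av{M(\xi+\xi_{11}\nabla w)}\le C\bigl(|\xi|^p+|\xi_{21}|^q+|\xi_{31}|^q\bigr).
\]
This is the upper bound in \eqref{false}.

By \eqref{en}, $\partial_3u^\eps$ is bounded in $L^q(\Omega)$. The boundary condition then bounds $u^\eps$ in $L^q(\Omega)$, so $u^\eps\to u$ in $L^2(\Omega)$. Let $\varphi\in C_c^\infty(\Omega)$. As $V$ is bounded away from the lines $\{\rho=0\}$, we have $V_\eps\perp\nabla(\eta(\rho_\eps/\delta)\varphi u^\eps)$. Fix $\eps$ and let $\delta\to0$. The term in which $\eta$ is differentiated is at most $C_\eps\int_{\{\rho_\eps<\delta\}}\rho_\eps^{-3/2}|u^\eps|$, which tends to $0$ by H\"older's inequality. The other terms converge by dominated convergence, since $|V_\eps\cdot\nabla u^\eps|\le\rho_\eps^{-1/2}|L_\eps\nabla u^\eps|\in L^1$. Hence
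\[
\Bigl|\int_\Omega V_\eps\cdot(\nabla\varphi\otimes u^\eps)\Bigr|=\Bigl|\int_\Omega\varphi\,V_\eps\cdot\nabla u^\eps\Bigr|\le\|\varphi\rho_\eps^{-1/2}\|_{L^p}\|L_\eps\nabla u^\eps\|_{L^q}.
\]
Now let $\eps\to0$. Since $V_\eps\wto\av V$ in $L^2$, we get $|\int\psi\,\partial_1\varphi|\le C\|\varphi\|_{L^p}\mathcal E^{1/q}$. This is the lower bound in \eqref{false}.

\medskip\noindent\textbf{Step 3: Case (C2).}
Let $K=\{y'\in Q:|y_2|<|y_1|\}$. Define $L$ and a new field $V$ by
\[
L(y)\xi=\chi_K\Bigl(\rho^{1/2}\bigl(\xi_{11}+\tfrac{y_2}{y_1}\xi_{21}\bigr)+\xi_{32}\Bigr),\qquad V\cdot\xi=\rho^{-3/2}L\xi .
\]
The first column of $V$ is $(\partial_2b,-\partial_1b,0)$, where $b=y_2/\rho$ equals $y_2$ on $\partial Q$. It is therefore divergence free with mean $(1,0,0)$. The second column, $(0,0,\chi_K\rho^{-3/2})$, is also divergence free. By Young's inequality $M^*(V)\le\rho^{-3p/2}\in L^1$, so $V\in S$. For $\xi=\nabla u(x)$, \eqref{hill} gives
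\[
|\xi_{11}|^q=|\av{V\cdot e_\xi}|^q\le\|\rho^{-3/2}\|_{L^p}^q\av{|Le_\xi|^q}\le C\hat A(\xi)\cdot\xi .
\]
This is the lower bound in \eqref{false}.

For $0<\delta<1$ consider the periodic Lipschitz functions
\[
w=\eta(\rho/\delta)\,\frac{y_1}\rho-y_1,\qquad h=\rho^{1/2}\delta^{-1}\eta'(\rho/\delta).
\]
They satisfy $|w|\le1$, $|\nabla w|\le C/\rho$ and $\|h\|_{W^{1,p}(Q)}^p\le C\delta^{2-3p/2}$. On $K$ we have $\rho^{1/2}(1+\partial_1w)=h$ and $\partial_2w=0$. Put
\[
v^\eps=\bigl(\psi+\eps w_\eps\,\partial_1\psi,\ -h_\eps\,\partial_1\Psi\bigr),
\]
with $\delta=\delta(\eps)$ so small that the second component tends to $0$ in $W^{1,p}(\Omega)$. Being Lipschitz with compact support, $v^\eps$ belongs to $\Xb(\Omega)$. Moreover, $v^\eps\wto u$ in $W^{1,p}$ and $\limsup\int|\nabla v^\eps|^p\le C\int|\nabla\psi|^p$. Because $\partial_3\Psi=\psi$, the two terms $\pm h_\eps\partial_1\psi$ in $L_\eps\nabla v^\eps$ cancel. Thus $|L_\eps\nabla v^\eps|\le|\partial_2\psi|+O(\eps)$, and $\limsup\int M^\eps(2\nabla v^\eps)\le C\mathcal R$. Testing \eqref{eps} with $v^\eps$ gives
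\[
2\int_\Omega F\cdot\nabla v^\eps=\int_\Omega\sigma^\eps\cdot2\nabla v^\eps\le\int_\Omega(M^\eps)^*(\sigma^\eps)+M^\eps(2\nabla v^\eps).
\]
By \eqref{en}, in the limit $2\mathcal E\le\mathcal E+C\mathcal R$. This is the upper bound in \eqref{false}.\qed

\begin{Remark}
Placing the two examples side by side gives an uncoupled system with $N=4$ for which convergence fails under either notion of weak solution.
\end{Remark}

\appendix
\section{Musielak--Orlicz spaces}\label{app}

We recall the standard facts used above; see \cite[Chapter~3]{book} for a full account. Let $\Sigma\subset\R^n$ be bounded and open. An \emph{$\mathcal N$-function} is a Carath\'eodory function $M(x,\xi)\ge0$ that, for a.e.\ $x$, is convex and even in $\xi$, vanishes exactly at $\xi=0$, and has $M(x,\xi)/|\xi|$ tending to $0$ at the origin and to $\infty$ at infinity. Its conjugate $M^*(x,\eta)=\sup_\xi(\xi\cdot\eta-M(x,\xi))$ is again an $\mathcal N$-function, and Young's inequality $|\xi\cdot\eta|\le M(x,\xi)+M^*(x,\eta)$ holds. The \emph{$\Delta_2$-condition} requires $M(x,2\xi)\le CM(x,\xi)+h(x)$ with $h\in L^1(\Sigma)$.

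The space $L^M$ consists of the fields $v$ with $\int M(\lambda v)<\infty$ for some $\lambda>0$, and $E^M$ of those for which this holds for all $\lambda>0$. The norm $\|v\|_{L^M}=\inf\{\lambda>0:\int M(v/\lambda)\le1\}$ satisfies $\|v\|_{L^M}\le1+\int M(v)$ and $\int|v\cdot w|\le2\|v\|_{L^M}\|w\|_{L^{M^*}}$.

Assume \eqref{int} on $\Sigma$. By convexity, $\sup_{|\xi|\le R}(M+M^*)(\cdot,\xi)$ is then integrable for every $R$, so $L^\infty\subset E^M\subset L^M\subset L^1$.

\begin{Lemma}
\begin{enumerate}[label=\rm(\roman*),itemsep=0pt]
\item If $M$ satisfies the $\Delta_2$-condition, then $L^M=E^M$.
\item $E^M$ is separable and $L^\infty$ is dense in it.
\item A bounded sequence in $L^M$ has a subsequence $v_n$ that converges weakly in $L^1$ to some $v\in L^M$. Moreover, $\int M(v)\le\liminf\int M(v_n)$, and $\int v_n\cdot w\to\int v\cdot w$ for all $w\in E^{M^*}$.
\end{enumerate}
\end{Lemma}

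\begin{proof}
For (i), iterate the $\Delta_2$-condition. For (ii), dominated convergence shows that $v\chi_{\{|v|\le k\}}\to v$ in norm if $v\in E^M$, and that uniformly bounded, a.e.\ convergent sequences converge in norm. So dyadic step functions with rational values are dense. For (iii), the inequality $R|\xi|\le M(x,\xi)+\sup_{|\eta|\le R}M^*(x,\eta)$ gives equi-integrability, and the Dunford--Pettis theorem applies. Nonnegative convex integrals are weakly lower semicontinuous in $L^1$. The last assertion follows from (ii) for $M^*$.
\end{proof}

We write $v_n\wsto v$ in $L^M$ if $v_n$ is bounded in $L^M$ and converges to $v$ weakly in $L^1$ (by (iii), convergence in distributions is enough). This is the weak$^*$ convergence of $L^M=(E^{M^*})^*$.

\end{document}
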